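\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[Determining priors and well-behaved gases]{Determining priors and
well-behaved Coulomb and Riesz gases -- an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berman's theorem that a Coulomb gas has no
zeroth-order phase transition at zero temperature, for any exterior
potential, precisely when its prior is strongly determining. The
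equivalent formulations in terms of energy approximation, convergence
of minimizers and large deviations are all included. The proof consists
of a first variation of the energy and an estimate coming from the
triangle inequality. It does not use the domination principle, and
therefore applies to Riesz gases of every order $0<\alpha<d$, beyond
the original range $\alpha\le2$.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to explain, by elementary means, when the
Coulomb gas on a measure $\mu_0$ in $\R^d$ behaves continuously as its
temperature tends to zero. The answer was found by Berman \cite{be},
using methods inspired by complex geometry. For $\alpha\le2$ the three
theorems below are Theorems 1.1--1.3 of \cite{be}, the second one being
the main result of that paper. Our contribution is the proof, together
with the resulting extension of the first two theorems to $2<\alpha<d$.

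Fix $\alpha\in]0,d[$, set $s:=d-\alpha$ and let $W(x,y):=|x-y|^{-s}$.
We also allow $\alpha=d=2$, in which case $s=0$ and
$W(x,y):=-2\log|x-y|$. The Coulomb case is $\alpha=2$. Write
\[
W\mu(x):=\int W(x,y)\,d\mu(y),\qquad E(\mu):=\frac12\int W\mu\,d\mu .
\]
By a \emph{potential} we mean a function $\psi=c-W\sigma$, where
$c\in\R$ and $\sigma$ is a compactly supported probability measure on
$\R^d$. Potentials are upper semi-continuous and locally integrable, and
they form a convex set. A set on which some potential equals $-\infty$
is called \emph{polar}. Throughout, \emph{$\mu_0$ is a probability
measure with compact support $K$, vanishing on polar sets}, and $\cP(K)$
is the compact space of probability measures on $K$, with the weak
topology.

\subsection{Determining measures and approximation in energy}

Let $\phi\in C(K)$. The measure $\mu_0$ is \emph{determining for
$(K,\phi)$} if every potential which is $\le\phi$ $\mu_0$-a.e.\ is
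$\le\phi$ on all of $K$. It is \emph{strongly determining} if this holds
for every $\phi\in C(K)$. We say that $\mu_j\to\mu$ \emph{in energy} if
$\mu_j\to\mu$ weakly and $E(\mu_j)\to E(\mu)$. The \emph{Energy
Approximation Property} asks that each $\mu\in\cP(K)$ be a limit in
energy of probability measures $\mu_j\ll\mu_0$.

We use the notions of regularity in \cite{be}. For $S\subset K$, let
$P_S\phi$ be the upper semi-continuous regularization on $\R^d$ of the
supremum of all potentials which are $\le\phi$ on $S$. Then $(K,\phi)$
is \emph{regular} if $P_K\phi\le\phi$ on $K$, and $K$ is \emph{locally
regular} if $(P_{K\cap U}0)(x)\le0$ whenever $U$ is an open ball with
center $x\in K$. Since $P_K\phi\le P_{K\cap U}0+\sup_{K\cap U}\phi$,
shrinking $U$ shows that local regularity implies regularity of every
$(K,\phi)$.

\begin{thm}\label{thm:approx}
Suppose that $K$ is locally regular. Then $\mu_0$ is strongly
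determining if and only if it has the Energy Approximation Property.
\end{thm}

\subsection{The gas at low temperature}

Given $\phi\in C(K)$ and $T_N>0$, the mean field gas is the probability
measure $Z_N^{-1}e^{-H_N/T_N}\mu_0^{\otimes N}$ on $K^N$, where
\[
H_N:=\frac1{2(N-1)}\sum_{i\ne j}W(x_i,x_j)+\sum_{i=1}^N\phi(x_i).
\]
Its empirical measure is $\delta_N:=N^{-1}\sum\delta_{x_i}$ and its free
energy is $F_{N,\phi,T_N}:=-T_NN^{-1}\log Z_N$. Let $D(\mu)$ be the
relative entropy, equal to $\int\log(d\mu/d\mu_0)\,d\mu$ if
$\mu\ll\mu_0$ and to $\infty$ otherwise. For $T\in[0,\infty]$ set
\[
E_\phi(\mu):=E(\mu)+\int\phi\,d\mu,\qquad F_{\phi,T}:=E_\phi+TD,\qquad
f_\phi(T):=\inf_{\cP(K)}F_{\phi,T},
\]
with the convention $0\cdot\infty=0$. The value $f_\phi(\infty)$ may be
infinite. For $T<\infty$ the functional $F_{\phi,T}$ has a unique
minimizer $\mu_{\phi,T}$ (see Section \ref{sec:det}), and $\mu_{\phi,0}$
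is the \emph{equilibrium measure} of $(K,\phi)$. A jump of $f_\phi$ at
$T=0$ is what is meant by a zeroth-order phase transition. The Large
Deviation Principle (LDP) and Gamma-continuity are recalled in Section
\ref{sec:ldp}.

\begin{thm}\label{thm:main}
Suppose that $K$ is locally regular. The following are equivalent:
\begin{enumerate}
\item $\mu_0$ is strongly determining.
\item For every $\phi\in C(K)$, the function $f_\phi$ is continuous on
$[0,\infty]$.
\item For every $\phi\in C(K)$, $\mu_{\phi,T}\to\mu_{\phi,0}$ weakly as
$T\to0$.
\item For every $\phi\in C(K)$ there is a Gamma-continuous family of
rate functionals $I_T$, $T\in[0,\infty[$, such that, whenever
$T_N\to T$, the laws of $\delta_N$ satisfy the LDP with speed $N/T_N$
and rate functional $I_T$.
\end{enumerate}
When they hold, the convergence in (3) is in energy, and in (4) we have
$I_T=F_{\phi,T}-f_\phi(T)$ and $F_{N,\phi,T_N}\to f_\phi(T)$.
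\end{thm}

There is also a version for a single weight. In its inner limits
$T_N\to T>0$.

\begin{thm}\label{thm:fixed}
Let $\alpha\le2$ and $\phi\in C(K)$, and suppose that $(K,\phi)$ is
regular. The following are equivalent:
\begin{enumerate}
\item $\mu_0$ is determining for $(K,\phi)$.
\item $\lim_{T\to0}\lim_{N\to\infty}F_{N,\phi,T_N}=\inf_{\cP(K)}E_\phi$.
\item $\lim_{T\to0}\lim_{N\to\infty}\E(\delta_N)=\mu_{\phi,0}$ weakly.
\end{enumerate}
\end{thm}

\subsection{Relations to previous results}

The only earlier proof of these theorems that we know of is the one in
\cite{be}. It represents the energy as a Legendre transform, built from
$P_K$ and a primitive of the fractional Laplacian $\Delta_\alpha$, and
solves the equation $\Delta_\alpha\psi=e^{(\psi-\phi)/T}\mu_0$. The
limit $T\to0$ is then controlled by a Bernstein--Markov inequality for
potentials, a second envelope attached to $\mu_0$, and a dual criterion
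for Gamma-convergence. The argument rests on the domination principle,
whence the restriction $\alpha\le2$. The question of more general
interactions is raised in \cite[Section 1.4]{be}.

None of these steps is needed here, but the tools that replace them are
old. Limits of minimizing sequences in a non-closed convex set of
measures are a standard device, going back to Cartan and Fuglede
\cite{fu}; they are the ``extremal measures'' of Zorii \cite{zo}. In the
unweighted logarithmic case our minimization problem is akin to the
minimal carrier capacity of Ullman and Stahl--Totik \cite{st-t}. Writing
$W$ as a mixture of Gaussians is a familiar way to prove positivity
(see \cite{cgz}), and Lemma \ref{lem:weak} is classical
\cite[Chapter I]{la}. The nearest point argument in Lemma
\ref{lem:closed} is borrowed from the weak maximum principle
\cite[Theorem 1.5]{la}, and that lemma stands in for the
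quasi-continuity of potentials. Approximating a measure by using a
version of its own potential as a weight is an idea found in
\cite[Section 5]{blw} and \cite[Section 3.3]{be}. A linear relative of
the determining property appears in the theory of quasi-supports
\cite{fot}, and is linked to approximation in \cite{hch}. Finally,
Proposition \ref{prop:ldp} on large deviations is known
\cite{cgz,dlr,be2,gz}; we include a short proof.

\subsection{On the proofs}

Minimize $E_\phi$ over the measures of finite entropy. A first variation
shows that the limit $\nu$ of a minimizing sequence satisfies the
Euler--Lagrange inequality $\mu_0$-a.e. If $\mu_0$ is determining, the
inequality holds on all of $K$, so that $\nu$ is the equilibrium measure
and $f_\phi$ has no jump. Completing a square turns this into the Energy
Approximation Property. For the converse we show that an inequality
$\psi\le\phi$, valid almost everywhere, survives limits in energy.

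The proofs of Theorems \ref{thm:approx} and \ref{thm:main} quote no
theorem on Riesz potentials. From \cite{dz} we use Sanov's theorem, the
uniqueness of rate functionals, and the fact that $D$ is non-negative,
convex and lower semi-continuous (lsc). For Theorem \ref{thm:fixed} we
also use the classical domination principle.

\subsection{Organization}

Section \ref{sec:prel} contains the facts about the kernel. The analytic
parts of the theorems are proved in Section \ref{sec:det} and the
probabilistic parts in Section \ref{sec:ldp}.

\subsection{General notation}

For a symmetric kernel $V$ we write $V\mu(x):=\int V(x,y)\,d\mu(y)$,
$V(\mu,\nu):=\int V\mu\,d\nu$ and $V[\mu]:=V(\mu,\mu)$. Given
$\phi\in C(K)$ we set
\[
B(x,y):=\tfrac12\bigl(W(x,y)+\phi(x)+\phi(y)\bigr),
\qquad\text{so that}\quad E_\phi(\mu)=B[\mu].
\]
The letters $\mu,\nu,\rho$ always denote elements of $\cP(K)$. We will
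use that, if lsc functions on a compact space increase to a limit, then
their minima increase to the minimum of the limit.

\section{Potential-theoretic lemmas}\label{sec:prel}

\subsection{Splitting the kernel}

For $u>0$ we have
\[
u^{-s}=c_s\int_0^\infty e^{-tu^2}t^{s/2-1}\,dt\quad(s>0),\qquad
-2\log u=\int_0^\infty\bigl(e^{-tu^2}-e^{-t}\bigr)\frac{dt}t,
\]
where $c_s=1/\Gamma(s/2)$. Put $c_0:=1$. Cutting the integral at
$t=n\ge1$ gives
\[
W=W_n+R_n,\qquad R_n(x,y):=r_n(|x-y|),\qquad
r_n(u):=c_s\int_n^\infty e^{-tu^2}t^{s/2-1}\,dt,
\]
where the kernels $W_n$ are finite, continuous and increase to $W$.
Thus $E$ is lsc on $\cP(K)$, and $R_n[\mu]\downarrow0$ if
$E(\mu)<\infty$. The function $r_n$ is positive and decreasing, and a
change of variables gives
\begin{equation}\label{eq:scale}
r_{4n}(u/2)=2^sr_n(u).
\end{equation}
A Gaussian has a positive Fourier transform, so it is a strictly
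positive definite kernel on finite signed measures. Integrating in $t$,
and noting that $\mu-\nu$ annihilates constants, we get
\begin{equation}\label{eq:pos}
R_n(\mu,\nu)^2\le R_n[\mu]R_n[\nu],\qquad
W_1[\mu-\nu]>0\quad\text{if }\mu\ne\nu .
\end{equation}
Hence, for $\mu\neq\nu$ of finite energy, $B(\mu,\nu)$ is finite and
$B[\mu-\nu]=\frac12W[\mu-\nu]>0$. It follows that $E_\phi$ is strictly
convex where it is finite, and that
\begin{equation}\label{eq:convex}
2B(\mu,\nu)\le E_\phi(\mu)+E_\phi(\nu).
\end{equation}

\begin{lem}\label{lem:weak}
If $\mu_j\to\mu$ weakly, $\sup_jE(\mu_j)<\infty$ and $E(\rho)<\infty$,
then $B(\mu_j,\rho)\to B(\mu,\rho)$.
\end{lem}

\begin{proof}
The kernel $B-R_n/2$ is continuous. By \eqref{eq:pos},
$R_n(\mu_j,\rho)^2\le R_1[\mu_j]R_n[\rho]$, which tends to $0$ as
$n\to\infty$, uniformly in $j$. The same bound applies to $\mu$, which
has finite energy since $E$ is lsc.
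\end{proof}

\subsection{Inequalities for potentials under limits in energy}

\begin{lem}\label{lem:closed}
Let $\mu_j\to\mu$ in energy, with $E(\mu)<\infty$, and let
$\phi\in C(K)$. If a potential $\psi=c-W\sigma$ is $\le\phi$
$\mu_j$-a.e.\ for every $j$, then $\psi\le\phi$ $\mu$-a.e.
\end{lem}

\begin{proof}
\emph{Step 1: For all $\rho\in\cP(K)$, $n\ge1$ and $\epsilon>0$,}
\begin{equation}\label{eq:small}
\int\min\{1,R_{4n}\sigma\}\,d\rho\le2^s\epsilon+R_n[\rho]/\epsilon .
\end{equation}
The set $A:=\{x\in K:R_n\rho(x)\le\epsilon\}$ is compact, since
$R_n\rho$ is lsc, and $\rho(K\setminus A)\le R_n[\rho]/\epsilon$. We may
assume that $A\neq\emptyset$. Given $z\in\R^d$, let $x$ be a point of
$A$ nearest to $z$. Every $y\in A$ satisfies
$|x-y|\le|x-z|+|z-y|\le2|z-y|$. So, by \eqref{eq:scale},
\[
\int_AR_{4n}(z,y)\,d\rho(y)\le2^sR_n\rho(x)\le2^s\epsilon .
\]
Integrating with respect to $d\sigma(z)$ proves \eqref{eq:small}.

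\emph{Step 2: Passing to the limit.} Let
$g(t):=\min\{1,\max\{t,0\}\}$. The function $\psi_n:=c-W_{4n}\sigma$ is
continuous and $\ge\psi$, and $\psi_n-\phi\le R_{4n}\sigma$ holds
$\mu_j$-a.e. Moreover, $R_n[\mu_j]=2E(\mu_j)-W_n[\mu_j]\to R_n[\mu]$.
Hence \eqref{eq:small} gives
\[
\int g(\psi-\phi)\,d\mu\le\int g(\psi_n-\phi)\,d\mu
=\lim_j\int g(\psi_n-\phi)\,d\mu_j\le2^s\epsilon+R_n[\mu]/\epsilon .
\]
Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Regularity}

The regularity hypotheses are used only through the following standard
fact.

\begin{lem}\label{lem:reg}
Let $(K,\phi)$ be regular. If a potential $\psi$ is $\le\phi$
$\mu$-a.e.\ for every $\mu\in\cP(K)$ of finite energy, then
$\psi\le\phi$ on $K$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$. The compact set $Z:=K\cap\{\psi-\epsilon\ge\phi\}$
carries no probability measure of finite energy, so it is polar. (This
is Evans' theorem, and here is the argument for $Z\ne\emptyset$. If
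$\tau_n$ minimizes $W_n[\cdot]$ on $\cP(Z)$, then
$W_n[\tau_n]\to\infty$, and varying $\tau_n$ towards Dirac masses gives
$W\tau_n\ge W_n\tau_n\ge W_n[\tau_n]$ on $Z$. So $W\tau=\infty$ on $Z$
for $\tau=\sum_{k\ge1}2^{-k}\tau_{n_k}$, if $n_k$ grows fast enough.)

Take a potential $\chi$ equal to $-\infty$ on $Z$, and subtract a
constant so that $\chi\le\phi$ on $K$. For $0<t<1$ the potential
$(1-t)(\psi-\epsilon)+t\chi$ is $\le\phi$ on $K$, hence $\le P_K\phi$ on
$\R^d$. Letting $t\to0$ gives $\psi-\epsilon\le P_K\phi$ wherever $\chi$
is finite, thus Lebesgue a.e.

If $\psi(x)>-\infty$, the means of $\psi$ over small balls centered at
$x$ tend to $\psi(x)$. For $s=0$ this holds because $\psi$ is
subharmonic. For $s>0$ it follows by dominated convergence, since the
mean of $|\cdot-z|^{-s}$ over any such ball is at most $C|x-z|^{-s}$.
As $P_K\phi$ is upper semi-continuous, we conclude that
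$\psi(x)-\epsilon\le P_K\phi(x)\le\phi(x)$ for all $x\in K$.
\end{proof}

\section{Determining measures vs energy approximation and free energy}
\label{sec:det}

Let $\cA\subset\cP(K)$ be the convex set of measures with finite energy
and finite entropy. \emph{Every Borel set $S$ with $\mu_0(S)>0$ carries
an element of $\cA$.} Indeed, $\{W\mu_0=\infty\}$ is polar, so
$S\cap\{W\mu_0\le M\}$ has positive measure for large $M$. The
normalized restriction of $\mu_0$ to this set is in $\cA$, because $W$
is bounded below on $K\times K$.

In particular $\cA\ne\emptyset$. For $T<\infty$ the functional
$F_{\phi,T}$ is thus lsc, not identically infinite, and strictly convex
where finite. So it has a unique minimizer $\mu_{\phi,T}$, which lies in
$\cA$ if $T>0$. Interchanging two infima gives
\begin{equation}\label{eq:m}
m_\phi:=\inf_\cA E_\phi=\lim_{T\downarrow0}f_\phi(T)\ge f_\phi(0).
\end{equation}
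We call a sequence $\mu_j\in\cA$ \emph{minimizing} if
$E_\phi(\mu_j)\to m_\phi$.

\subsection{The first variation}

\begin{prop}\label{prop:var}
If a minimizing sequence $\mu_j$ converges weakly to $\nu$, then
\[
E_\phi(\nu)=m_\phi\qquad\text{and}\qquad B\nu\ge m_\phi\quad
\mu_0\text{-a.e.}
\]
\end{prop}

\begin{proof}
Let $\rho\in\cA$ and $0<t<1$. Expanding the inequality
$m_\phi\le B[(1-t)\mu_j+t\rho]$ and using Lemma \ref{lem:weak}, we get
\[
m_\phi\le(1-t)^2m_\phi+2t(1-t)B(\nu,\rho)+t^2B[\rho].
\]
Subtract $m_\phi$, divide by $t$ and let $t\to0$. This yields
\begin{equation}\label{eq:var}
B(\nu,\rho)\ge m_\phi\qquad\text{for all }\rho\in\cA .
\end{equation}
So $\{B\nu<m_\phi\}$ carries no element of $\cA$ and is therefore
$\mu_0$-null. Next, $B[\nu]\le m_\phi$ by lower semi-continuity. Taking
$\rho=\mu_j$ in \eqref{eq:var} and applying Lemma \ref{lem:weak} again
gives $B[\nu]\ge m_\phi$.
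\end{proof}

\begin{cor}\label{cor:nojump}
If $\mu_0$ is determining for $(K,\phi)$, then $m_\phi=f_\phi(0)$.
\end{cor}

\begin{proof}
By compactness there is a $\nu$ as in the proposition. The potential
\begin{equation}\label{eq:u}
u:=2m_\phi-\int\phi\,d\nu-W\nu\qquad\text{satisfies}\qquad
\phi-u=2(B\nu-m_\phi)\quad\text{on }K.
\end{equation}
As $\mu_0$ is determining, $B\nu\ge m_\phi$ thus holds on all of $K$.
By \eqref{eq:convex},
\[
2m_\phi\le2B(\nu,\mu_{\phi,0})\le E_\phi(\nu)+E_\phi(\mu_{\phi,0})
=m_\phi+f_\phi(0).\qedhere
\]
\end{proof}

\subsection{Energy approximation}

The next statement contains Theorem \ref{thm:approx}.

\begin{thm}\label{thm:cycle}
If $K$ is locally regular, the following are equivalent:
\begin{enumerate}
\item[(a)] $\mu_0$ is strongly determining.
\item[(b)] $m_\phi=f_\phi(0)$ for every $\phi\in C(K)$.
\item[(c)] Every $\mu\in\cP(K)$ of finite energy is a limit in energy of
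elements of $\cA$.
\item[(d)] $\mu_0$ has the Energy Approximation Property.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: (a) implies (b).} This is Corollary \ref{cor:nojump}.

\emph{Step 2: (b) implies (c).} For the continuous weight
$\phi_n:=-W_n\mu$, completing the square gives
\[
J_n(\rho):=2E_{\phi_n}(\rho)+W_n[\mu]=W_n[\rho-\mu]+R_n[\rho].
\]
By (b) there is a $\rho_n\in\cA$ with
$J_n(\rho_n)\le J_n(\mu)+1/n=R_n[\mu]+1/n$. Since
$R_n(\rho_n,\mu)\ge0$,
\[
W_1[\rho_n-\mu]+R_1[\rho_n-\mu]=W[\rho_n-\mu]\le J_n(\rho_n)+R_n[\mu]
\le2R_n[\mu]+1/n\to0 .
\]
By \eqref{eq:pos} both terms on the left are non-negative, so both tend
to $0$. The first shows that $\mu$ is the only weak limit point of
$\rho_n$. Hence $\rho_n\to\mu$ and $W_1[\rho_n]\to W_1[\mu]$. The second
gives $R_1[\rho_n]\to R_1[\mu]$, by the triangle inequality for the
seminorm $R_1[\cdot]^{1/2}$. Thus $E(\rho_n)\to E(\mu)$.

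\emph{Step 3: (c) implies (d).} Only the case $E(\mu)=\infty$ remains,
and then any weak approximation will do, as $E$ is lsc. The absolutely
continuous measures are dense in $\cP(K)$, since their closure is convex
and contains the Dirac mass at each point of $K=\operatorname{supp}\mu_0$.

\emph{Step 4: (d) implies (a).} Let $\psi\le\phi$ $\mu_0$-a.e. By (d)
and Lemma \ref{lem:closed}, $\psi\le\phi$ $\mu$-a.e.\ for every $\mu$ of
finite energy. By Lemma \ref{lem:reg}, $\psi\le\phi$ on $K$.
\end{proof}

\subsection{The limit $T\to0$}

\begin{lem}\label{lem:T}
For a given $\phi\in C(K)$ the following are equivalent:
(i) $m_\phi=f_\phi(0)$; (ii) $f_\phi$ is continuous on $[0,\infty]$;
(iii) $\mu_{\phi,T}\to\mu_{\phi,0}$ weakly as $T\to0$. The convergence
in (iii) is then in energy.
\end{lem}

\begin{proof}
On $]0,\infty[$ the function $f_\phi$ is finite and concave, hence
continuous. It is continuous at $\infty$ because
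$F_{\phi,T}\uparrow F_{\phi,\infty}$. So (i) and (ii) are equivalent by
\eqref{eq:m}. Next, $m_\phi\le E_\phi(\mu_{\phi,T})\le f_\phi(T)$ for
$T>0$, so $E_\phi(\mu_{\phi,T})\to m_\phi$ as $T\to0$. By Proposition
\ref{prop:var}, each limit point $\nu$ of $\mu_{\phi,T}$ has
$E_\phi(\nu)=m_\phi$. Therefore $\nu=\mu_{\phi,0}$ if and only if (i)
holds, and in that case the energies converge too.
\end{proof}

\subsection{The case of a fixed weight}

This subsection is not needed for Theorem \ref{thm:main}. Assume that
$\alpha\le2$. Let $\lambda,\sigma$ be compactly supported finite
positive measures, with $\lambda$ of finite energy. The \emph{domination
principle} says that if $W\lambda\le W\sigma+C$ holds $\lambda$-a.e.,
then it holds everywhere. Here $C\ge0$ when $s>0$
\cite[Theorems 1.27 and 1.29]{la}. When $s=0$, the constant $C$ is any
real number and the two measures are taken to have equal mass
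\cite[Theorem II.3.2]{sa-t}.

\begin{prop}\label{prop:fixed}
If $(K,\phi)$ is regular and $m_\phi=f_\phi(0)$, then $\mu_0$ is
determining for $(K,\phi)$.
\end{prop}

\begin{proof}
Let $\nu:=\mu_{\phi,0}$ and define $u$ by \eqref{eq:u}. Differentiating
$B[(1-t)\nu+t\rho]$ at $t=0$ gives $B(\nu,\rho)\ge m_\phi$ for every
$\rho$ of finite energy. Applying this to normalized restrictions of
$\rho$ shows that $u\le\phi$ $\rho$-a.e. So $u\le\phi$ on $K$, by Lemma
\ref{lem:reg}. Since $B[\nu]=m_\phi$, we have $u=\phi$ $\nu$-a.e.

Now let $\psi=c-W\sigma$ be $\le\phi$ $\mu_0$-a.e. Any minimizing
sequence converges in energy to $\nu$, the unique minimizer of the lsc
functional $E_\phi$. Hence Lemma \ref{lem:closed} gives $\psi\le\phi=u$
$\nu$-a.e., an inequality of the form $W\nu\le W\sigma+C$.

If $s>0$, then $C\ge0$. Otherwise, as $W\nu$ is $\nu$-essentially
bounded, we would have $(1+\epsilon)W\nu\le W\sigma$ $\nu$-a.e.\ for
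some $\epsilon>0$, and hence everywhere. This is impossible, since
$W\nu$ and $W\sigma$ are both asymptotic to $|x|^{-s}$ at infinity.
Thus the domination principle applies in all cases, and
$\psi\le u\le\phi$ on $K$.
\end{proof}

\begin{rem}
As shown in \cite{be}, for $\alpha\le2$ the regularity hypotheses are
automatic for determining measures. This also follows from the above.
If $\mu_0$ is determining for $(K,\phi)$, then the potential $u$ in
\eqref{eq:u} is $\le\phi$ on $K$, with equality $\nu$-a.e. The
domination argument just given yields $P_K\phi\le u$, so $(K,\phi)$ is
regular.

Suppose that this holds for every $\phi$, and let $U$ be a ball with
center $x\in K$. Apply \eqref{eq:small} to some $\rho\in\cA$ carried by
$K\cap U$. This gives an $n$ such that, for every $\sigma$, we have
$R_{4n}\sigma<1$ somewhere on $K\cap U$. As $W_{4n}$ is Lipschitz, the
potentials which are $\le0$ on $K\cap U$ therefore have a common upper
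bound $M$ on $K$. Choosing $\phi\ge0$ with $\phi(x)=0$ and $\phi\ge M$
on $K\setminus U$ gives $(P_{K\cap U}0)(x)\le P_K\phi(x)\le0$. So $K$ is
locally regular.
\end{rem}

\section{Large deviations}\label{sec:ldp}

A \emph{rate functional} is an lsc function $I$ on $\cP(K)$ with infimum
$0$. Measures $\Gamma_N$ on $\cP(K)$ satisfy the \emph{LDP} with speed
$N/T_N$ and rate functional $I$ if
\begin{equation}\label{eq:ldp}
\limsup_N\frac{T_N}N\log\Gamma_N(\cV)\le-\inf_\cV I,\qquad
\liminf_N\frac{T_N}N\log\Gamma_N(\cO)\ge-\inf_\cO I
\end{equation}
for all closed $\cV$ and open $\cO$. A family $I_T$ is
\emph{Gamma-continuous} at $T_0$ if two conditions hold for each $\mu$,
as $T\to T_0$. First, $\liminf I_T(\mu_T)\ge I_{T_0}(\mu)$ whenever
$\mu_T\to\mu$. Second, there is a \emph{recovery family} $\mu_T\to\mu$
with $I_T(\mu_T)\to I_{T_0}(\mu)$.

\subsection{The upper and lower bounds}

Fix $\phi\in C(K)$ and set
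\[
h_N:=\frac{H_N}N=\frac1{N(N-1)}\sum_{i\ne j}B(x_i,x_j).
\]
These functions are uniformly bounded below, and
$\int h_N\,d\mu^{\otimes N}=E_\phi(\mu)$. Taking $\mu\in\cA$ shows that
$Z_N>0$. The continuous kernels $B_n:=B-R_n/2$ increase to $B$, and
$h_N\ge B_n[\delta_N]-2N^{-1}\sup_{K\times K}|B_n|$. Fixing a large $n$,
we deduce:
\begin{equation}\label{eq:local}
\begin{gathered}
\text{if $a<E_\phi(\mu)$, then $\mu$ has a neighborhood $\cV$ such that}\\
\text{$h_N\ge a$ on $\{\delta_N\in\cV\}$ for all large $N$.}
\end{gathered}
\end{equation}

\begin{prop}\label{prop:ldp}
Let $T_N\to T\in[0,\infty[$. If $T=0$, assume condition (c) of Theorem
\ref{thm:cycle}. Then $F_{N,\phi,T_N}\to f_\phi(T)$, and the laws of
$\delta_N$ satisfy the LDP with speed $N/T_N$ and rate functional
$F_{\phi,T}-f_\phi(T)$.
\end{prop}

\begin{proof}
It suffices to prove \eqref{eq:ldp} for the unnormalized measures
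$\Gamma_N:=(\delta_N)_*(e^{-Nh_N/T_N}\mu_0^{\otimes N})$, with
$F_{\phi,T}$ in place of $I$. Indeed, taking $\cV=\cO=\cP(K)$ then gives
the limit of the free energies, and dividing by $Z_N$ gives the LDP.

\emph{Step 1: The upper bound.} Fix $\mu$ and real numbers
$a<E_\phi(\mu)$ and $b<D(\mu)$. Take a closed neighborhood $\cV$ of
$\mu$ as in \eqref{eq:local}, with $\inf_\cV D>b$. Sanov's theorem says
that
$\limsup N^{-1}\log\mu_0^{\otimes N}(\delta_N\in\cV)\le-\inf_\cV D$.
Hence
\[
\limsup_N\frac{T_N}N\log\Gamma_N(\cV)\le-(a+Tb).
\]
The supremum of the numbers $a+Tb$ is $F_{\phi,T}(\mu)$. The bound for
an arbitrary closed set follows by taking a finite cover.

\emph{Step 2: The lower bound.} Let $\mu=g\mu_0\in\cA\cap\cO$ and
$\epsilon>0$, and consider the set $\Omega_N\subset\{g>0\}^N$ where
\[
h_N\le E_\phi(\mu)+\epsilon,\qquad\delta_N\in\cO,\qquad
\frac1N\sum\log g(x_i)\le D(\mu)+\epsilon .
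\]
Under $\mu^{\otimes N}$ the first event has probability bounded away
from $0$, by Markov's inequality applied to $h_N-\inf_{K\times K}B$. The
other two have probability tending to $1$, by the law of large numbers.
So $\mu^{\otimes N}(\Omega_N)\ge p>0$ for large $N$, and
\[
\Gamma_N(\cO)\ge\int_{\Omega_N}\frac{e^{-Nh_N/T_N}}{\prod g(x_i)}\,
d\mu^{\otimes N}\ge p\,
e^{-N(E_\phi(\mu)+\epsilon)/T_N}\,e^{-N(D(\mu)+\epsilon)} .
\]
This proves the lower bound with $\inf_{\cA\cap\cO}F_{\phi,T}$ in place
of $\inf_\cO F_{\phi,T}$. The two infima agree: for $T>0$ because
$F_{\phi,T}=\infty$ outside $\cA$, and for $T=0$ by (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:cycle} and Lemma \ref{lem:T}, statements (1), (2)
and (3) are all equivalent to (b) and to (c), and the convergence in (3)
is then in energy.

\emph{Step 1: (1) implies (4).} Proposition \ref{prop:ldp} gives the LDP
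with $I_T=F_{\phi,T}-f_\phi(T)$, and the limit of the free energies. As
$f_\phi$ is continuous, it remains to see that $F_{\phi,T}$ is
Gamma-continuous. The first condition holds because $E_\phi$ and $D$ are
lsc and $D\ge0$. A constant family is a recovery family for $\mu$ if
$T_0>0$ or $E(\mu)=\infty$. Otherwise, take $\rho_j\in\cA$ converging to
$\mu$ in energy, and set $\mu_T:=\rho_{j(T)}$, where $j(T)\to\infty$ so
slowly that $TD(\rho_{j(T)})\to0$.

\emph{Step 2: (4) implies that $I_0(\mu_{\phi,0})=0$.} The set
$\{h_N<f_\phi(0)+1/N\}$ is open in $K^N$. It is non-empty, since $h_N$
has mean $f_\phi(0)$ under $\mu_{\phi,0}^{\otimes N}$. So its
$\mu_0^{\otimes N}$-measure $p_N$ is positive, and under the gas the
event $\{h_N>f_\phi(0)+2/N\}$ has probability at most $e^{-1/T_N}/p_N$.
Choose $T_N\to0$ so fast that this is at most $1/2$.

Let $\cV$ be a closed neighborhood of $\mu_{\phi,0}$. Outside the
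interior of $\cV$ we have $E_\phi>f_\phi(0)$. By \eqref{eq:local} and
compactness, there is an $a>f_\phi(0)$ such that $h_N\ge a$ on
$\{\delta_N\notin\cV\}$ for large $N$. Hence $\delta_N\in\cV$ with
probability at least $1/2$ for large $N$, and \eqref{eq:ldp} gives
$\inf_\cV I_0=0$. Since $I_0$ is lsc, $I_0(\mu_{\phi,0})=0$.

\emph{Step 3: (4) implies (b).} For $T>0$ we have
$I_T=F_{\phi,T}-f_\phi(T)$, by Proposition \ref{prop:ldp} and the
uniqueness of rate functionals. By Step 2, a recovery family
$\mu_T\to\mu_{\phi,0}$ therefore satisfies
$F_{\phi,T}(\mu_T)-f_\phi(T)\to0$ as $T\to0$. So $\mu_T\in\cA$ for small
$T>0$, and
\[
m_\phi\le E_\phi(\mu_T)\le f_\phi(T)+o(1)\to m_\phi .
\]
Proposition \ref{prop:var} now gives
$m_\phi=E_\phi(\mu_{\phi,0})=f_\phi(0)$. \qed

\subsection{Proof of Theorem \ref{thm:fixed}}

Let $T_N\to T>0$. By Proposition \ref{prop:ldp},
$F_{N,\phi,T_N}\to f_\phi(T)$, and $\delta_N$ converges in probability
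to $\mu_{\phi,T}$, the only zero of the rate functional. In particular
$\E(\delta_N)\to\mu_{\phi,T}$. By \eqref{eq:m} and Lemma \ref{lem:T},
each of (2) and (3) is thus equivalent to $m_\phi=f_\phi(0)$. This is
equivalent to (1), by Corollary \ref{cor:nojump} and Proposition
\ref{prop:fixed}. \qed

\begin{thebibliography}{99}
\bibitem{be} R.\,J. Berman, \emph{Priors leading to well-behaved Coulomb
and Riesz gases versus zeroth-order phase transitions -- a
potential-theoretic characterization}, Electron. J. Probab. 26 (2021),
no.~145, 1--49; arXiv:1811.10249.

\bibitem{be2} R.\,J. Berman, \emph{On large deviations for Gibbs
measures, mean energy and Gamma-convergence}, Constr. Approx. 48 (2018),
3--30.

\bibitem{blw} T. Bloom, N. Levenberg and F. Wielonsky, \emph{A large
deviation principle for weighted Riesz interactions}, arXiv:1610.08422.

\bibitem{cgz} D. Chafa\"{\i}, N. Gozlan and P.-A. Zitt,
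\emph{First-order global asymptotics for confined particles with
singular pair repulsion}, Ann. Appl. Probab. 24 (2014), 2371--2413.

\bibitem{dz} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques
and Applications}, 2nd ed., Springer, 1998.

\bibitem{dlr} P. Dupuis, V. Laschos and K. Ramanan, \emph{Large
deviations for configurations generated by Gibbs distributions with
energy functionals consisting of singular interaction and weakly
confining potentials}, Electron. J. Probab. 25 (2020).

\bibitem{fu} B. Fuglede, \emph{On the theory of potentials in locally
compact spaces}, Acta Math. 103 (1960), 139--215.

\bibitem{fot} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet
Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{gz} D. Garc\'{\i}a-Zelada, \emph{A large deviation principle
for empirical measures on Polish spaces: application to singular Gibbs
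measures on manifolds}, arXiv:1703.02680.

\bibitem{hch} M. Hinz, S.\,N. Chandler-Wilde and D.\,P. Hewett,
\emph{Kernels of trace operators via fine continuity}, arXiv:2507.04536.

\bibitem{la} N.\,S. Landkof, \emph{Foundations of Modern Potential
Theory}, Springer, 1972.

\bibitem{sa-t} E.\,B. Saff and V. Totik, \emph{Logarithmic Potentials
with External Fields}, Springer, 1997.

\bibitem{st-t} H. Stahl and V. Totik, \emph{General Orthogonal
Polynomials}, Cambridge University Press, 1992.

\bibitem{zo} N. Zorii, \emph{Minimum energy problems with external
fields on locally compact spaces}, arXiv:2207.14342.
\end{thebibliography}
\end{document}
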